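\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Cohomological rigidity for graph-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The graph-associahedron of a graph $\Gamma$ defines a smooth
projective toric variety $X_\Gamma$. We solve the cohomological
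rigidity problem for this family in all dimensions: the rational
cohomology ring of $X_\Gamma$ determines $\Gamma$ up to isolated
vertices. The integral ring distinguishes $X_\Gamma$ among the toric
manifolds of all nestohedra. The proof rests on a classification of
the square-zero classes of degree two on the permutohedral variety,
each of which turns out to involve at most three coordinates. The same
classification gives rigidity for graph cubeahedra.
\end{abstract}

\section{Introduction}

A {\it toric manifold} is a smooth complete toric variety. Every
Delzant polytope defines one, and its cohomology ring can be read from
the normal fan of the polytope. A family of manifolds is {\it
cohomologically rigid} if any two of its members with isomorphic
graded integral cohomology rings are diffeomorphic. The difficulty in
proving rigidity is that a ring isomorphism need not respect the
classes of invariant divisors, so it need not respect the fans.

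The rigidity problem for toric manifolds was posed by Masuda and Suh
\cite{MS}, see also the survey \cite{CMS1}. The answer is positive for
Picard number two \cite{CMS2}, for Bott manifolds \cite{CHJ}, for
manifolds over three-dimensional Pogorelov polytopes \cite{BEMPP} and
for toric Fano manifolds of dimension at most four \cite{HKM},
\cite{C}. Fu, Gong, Ivanov and Li \cite{FGIL} have recently announced a
negative answer for the class of all toric manifolds. The question is
therefore which families are rigid.

Graph-associahedra were introduced by Carr and Devadoss \cite{CD}.
They belong to the class of nestohedra \cite{FS}, \cite{P}, \cite{Z}
and give a toric manifold $X_\Gamma$ for every graph $\Gamma$. Complete
graphs give the permutohedral varieties, while paths, cycles and stars
give the toric manifolds of associahedra, cyclohedra and stellohedra.
The topology of $X_\Gamma$ and of its real locus is studied for
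instance in \cite{CP}, \cite{Pa}. This family has unbounded dimension,
and its Picard numbers can be exponential in the dimension. The results
listed above do not cover it, and we have found no earlier treatment of
its rigidity.

We prove that the family is rigid. More precisely, for graphs $\Gamma$
and $\Gamma'$ without isolated vertices and a field $\kk$ of
characteristic zero,
$$H^\ast(X_\Gamma;\kk)\cong H^\ast(X_{\Gamma'};\kk)
\quad\Longleftrightarrow\quad\Gamma\cong\Gamma'.$$
With integral coefficients the second manifold may be replaced by the
toric manifold of any nestohedron. We do not compare $X_\Gamma$ with
arbitrary toric manifolds.

The invariant that we use is the cone of classes $x\in H^2$ with
$x^2=0$. Such classes are a known tool for Bott manifolds and toric
Fano manifolds \cite{CM}, \cite{HKM}. Our main step determines this
cone for the permutohedral variety of every dimension, by induction on
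restrictions and contractions. The projectivized cone of $X_\Gamma$
then has the following description:

1) a conic for each induced path on three vertices,

2) a quadric surface for each triangle,

3) an isolated point for each component that is a single edge.

\noindent Two of the conics and quadrics meet exactly when their
triples share an edge. This recovers the line graph of $\Gamma$, and a
theorem of Whitney recovers $\Gamma$.

Section 2 collects the facts about nestohedra and their toric manifolds
that we need. In section 3 we restrict classes to invariant divisors of
the permutohedral variety. Section 4 classifies the square-zero
classes, and section 5 shows what a linear isomorphism that preserves
them must do. The rigidity theorems for graph-associahedra are proved
in section 6 and the one for graph cubeahedra in section 7. We end with
some open problems.

\section{Toric manifolds of nestohedra}

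Throughout, $\kk$ is a field of characteristic zero and graphs are
finite and simple. A {\it pair} is a two-element set and a {\it triple}
is a three-element set. We often write $123$ for $\{1,2,3\}$.

A {\it building set} $B$ on a finite set $E$ is a family of nonempty
subsets of $E$ which contains all singletons and contains $I\cup J$
whenever $I,J\in B$ intersect. Let $B_{\max}$ be the set of its maximal
members. The {\it nestohedron} of $B$ is the Minkowski sum
$$P_B=\sum_{I\in B}\Delta_I,\qquad
\Delta_I=\mathrm{Conv}\{e_i\mid i\in I\}\subset\mathbb{R}^E.$$

\begin{proposition}[\cite{FS}, \cite{P}, \cite{Z}]\label{nestohedron}
The polytope $P_B$ is a Delzant polytope of dimension $|E|-|B_{\max}|$
with $|B|-|B_{\max}|$ facets. Its normal fan is refined by the braid
fan.
\end{proposition}

Let $X_B$ be the toric manifold of $P_B$. It does not change if we add
to $E$ an {\it isolated element}, that is, one which lies in no member
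of $B$ other than its singleton. So we may always assume that
$|E|\geq3$.

\begin{example}
A {\it tube} of a graph $\Gamma$ is a nonempty vertex set which induces
a connected subgraph. The tubes form a building set $B(\Gamma)$. Its
nestohedron is the {\it graph-associahedron}, and we put
$X_\Gamma=X_{B(\Gamma)}$. The complete graph on $E$ gives the {\it
permutohedral variety} $X_E$, whose fan is the braid fan in
$\mathbb{R}^E/\mathbb{R}(1,\ldots,1)$.
\end{example}

We use the standard dictionary between lattice polytopes, piecewise
linear functions and line bundles on toric manifolds \cite[Chapters 4,
6 and 12]{CLS}. The cohomology of a projective toric manifold is
torsion free and lies in even degrees. Its second Betti number is the
number of rays of the fan minus the dimension. Hence
\begin{equation}\label{betti}
b_2(X_B)=|B|-|E|=|\{I\in B\mid |I|\geq2\}|.
\end{equation}

By Proposition \ref{nestohedron} there is a surjective toric morphism
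$X_E\rightarrow X_B$. A surjective morphism of smooth projective
varieties induces an injection in rational cohomology \cite[Lemma
7.28]{V}. We therefore regard $H^\ast(X_B)$ as a subring of
$H^\ast(X_E)$, with coefficients in $\Z$ or in $\kk$.

Let $h_I\in H^2(X_E;\Z)$ be the class of the line bundle whose polytope
is $\Delta_I$. It corresponds to the piecewise linear function
$f\mapsto\max_{i\in I}f_i$, and it is zero if $|I|=1$. These classes
are the simplicial generators of \cite{BES}. If $I\in B$ then
$\Delta_I$ is a Minkowski summand of $P_B$, so $h_I\in H^2(X_B;\Z)$.

\begin{example}\label{hexagon}
For a pair $e$ we have $X_e=\mathbb{P}^1$ and $h_e$ is the class of a
point. For a triple $T$ with pairs $e,f,g$ the surface $X_T$ is the
projective plane blown up at three points. Here $h_T$ is the class of a
general line, and $h_e,h_f,h_g$ are the three pencils of lines through
the points. So $h_e^2=0$ and $h_eh_f=h_eh_T=h_T^2=1$. The square of
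$c_eh_e+c_fh_f+c_gh_g+c_Th_T$ has degree
\begin{equation}\label{form}
2(c_ec_f+c_ec_g+c_fc_g)+2c_T(c_e+c_f+c_g)+c_T^2.
\end{equation}
\end{example}

\section{Restriction and contraction}

Consider a class $x=\sum_{I}c_Ih_I$, where $I$ runs over the subsets of
$E$ with $|I|\geq2$. For $\emptyset\neq U\subsetneq E$ put
$$x|_U=\sum_{I\subset U}c_Ih_I\in H^2(X_U),\qquad
x/U=\sum_{\substack{K\subset E\setminus U\\ |K|\geq2}}
\Big(\sum_{J\subset U}c_{K\cup J}\Big)h_K\in H^2(X_{E\setminus U}).$$
These are linear versions of the restriction and contraction that
define the coproducts of building sets \cite{G} and of generalized
permutohedra \cite{AA}.

The invariant subvarieties of $X_E$ correspond to ordered partitions of
$E$. We order the blocks by increasing values of a functional in the
corresponding open cone.

\begin{proposition}\label{divisor}
The invariant divisor of the partition $(U,E\setminus U)$ is $X_U\times
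X_{E\setminus U}$. The restriction of $x$ to it is
$x|_U\otimes1+1\otimes x/U$.
\end{proposition}

\begin{proof}
The corresponding facet of the permutohedron is the product of the
permutohedra on $U$ and on $E\setminus U$. A line bundle given by a
polytope restricts to the line bundle given by the corresponding face.
The face of $\Delta_I$ which maximizes $\sum_{i\notin U}x_i$ is
$\Delta_I$ if $I\subset U$, and is $\Delta_{I\setminus U}$ otherwise.
\end{proof}

An invariant curve corresponds to an ordered partition with one pair
$e$ and all other blocks singletons. Let $U$ be the union of $e$ and
the blocks before it. Repeated use of Proposition \ref{divisor} shows
that the degree of $x$ on this curve is
\begin{equation}\label{degree}
\sum_{e\subset I\subset U}c_I.
\end{equation}

\begin{proposition}\label{basis}
The classes $h_I$ with $I\in B$ and $|I|\geq2$ form a basis of
$H^2(X_B;\Z)$.
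\end{proposition}

\begin{proof}
Apply (\ref{degree}) to a rational combination $x$ and use induction on
$|U|$. If $x=0$ then all $c_U$ vanish, and if $x$ is integral then all
$c_U$ are integers. So the listed classes are independent and generate
a saturated subgroup. By (\ref{betti}) it has full rank.
\end{proof}

In particular every $x\in H^2(X_E;\kk)$ has unique coefficients $c_I$.
The sets $I$ with $c_I\neq0$ form the {\it support} of $x$. For
$T\subset E$ let $V_T$ be the $\kk$-span of the classes $h_I$ with
$I\subset T$. It is the image of $H^2(X_T;\kk)$ under the projection
$X_E\rightarrow X_T$, and $V_T\cap V_{T'}=V_{T\cap T'}$.

\begin{corollary}\label{minors}
Suppose that $x^2=0$ and $\emptyset\neq U\subsetneq E$. Then
\begin{itemize}
\item[(i)] $(x|_U)^2=0$ and $(x/U)^2=0$,
\item[(ii)] $x|_U=0$ or $x/U=0$.
\end{itemize}
\end{corollary}

\begin{proof}
The three K\"unneth components of the restriction of $x^2$ to
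$X_U\times X_{E\setminus U}$ are $(x|_U)^2\otimes1$,
$2\,x|_U\otimes x/U$ and $1\otimes(x/U)^2$.
\end{proof}

\section{Square-zero classes}

In this section we show that a square-zero class comes from one of the
surfaces $X_T$. The main work is in the case of four elements.

\begin{proposition}\label{four}
Let $E=1234$ and let $x\in H^2(X_E;\kk)$ satisfy $x^2=0$. Then $x\in
V_T$ for some triple $T$.
\end{proposition}

\begin{proof}
Put $w=c_{1234}$. For a pair $e$, contained in the triples $T$ and
$T'$, put
$$p_e=c_e+c_T+c_{T'}+w.$$
Then $x|_e=c_eh_e$ and $x/(E\setminus e)=p_eh_e$. Corollary
\ref{minors} (ii) gives
\begin{equation}\label{a}
c_e\,p_{E\setminus e}=0\quad\mbox{for every pair } e.
\end{equation}
Let $T$ be a triple with pairs $e,f,g$. The equation $(x|_T)^2=0$ reads
\begin{equation}\label{b}
2(c_ec_f+c_ec_g+c_fc_g)+2c_T(c_e+c_f+c_g)+c_T^2=0.
\end{equation}
In $x/(E\setminus T)$ the coefficient of $h_T$ is $t=c_T+w$ and the
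coefficient of $h_e$ is $p_e-t$. Substituting into (\ref{form}) we get
\begin{equation}\label{c}
2(p_ep_f+p_ep_g+p_fp_g)-2t(p_e+p_f+p_g)+t^2=0,\qquad t=c_T+w.
\end{equation}

Let $Q$ be the set of pairs $e$ with $c_e\neq0$. We first reduce to the
case $|Q|\leq3$. Inversion of the torus extends to the Cremona
involution $\iota$ of $X_E$, which reverses ordered partitions. By
(\ref{degree}), $c_e$ is the degree of $x$ on a curve whose partition
begins with $e$, and $p_e$ is its degree on a curve whose partition
ends with $e$. So replacing $x$ by $\iota^\ast x$ exchanges $c_e$ and
$p_e$. The involution commutes with the projections to the surfaces
$X_T$, so it preserves each $V_T$. By (\ref{a}) at most six of the
twelve numbers $c_e,p_e$ are nonzero. Hence we may assume that
$|Q|\leq3$.

Two special cases of (\ref{b}) will be used repeatedly:
\begin{itemize}
\item[(A)] if $T$ contains no pair from $Q$, then $c_T=0$;
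\item[(B)] if $T$ contains exactly one pair $e\in Q$, then $c_T=0$ or
$c_T=-2c_e$.
\end{itemize}
Up to relabeling there are seven possibilities for $Q$.

\smallskip
{\it Case 1: $Q=\emptyset$.} By (A) all $c_T$ vanish. Then $p_e=t=w$,
and (\ref{c}) gives $w^2=0$. So $x=0$.

\smallskip
{\it Case 2: $Q=\{12\}$.} By (A) we have $c_{134}=c_{234}=0$, and
(\ref{a}) gives $0=p_{34}=w$. Equation (\ref{c}) for $T=134$ becomes
$2c_{123}c_{124}=0$. So $x$ lies in $V_{123}$ or in $V_{124}$.

\smallskip
{\it Case 3: $Q=\{12,13\}$.} By (A) we have $c_{234}=0$. By (\ref{a})
we have $p_{24}=p_{34}=0$, so $c_{124}=c_{134}=-w$. If $w=0$ then $x\in
V_{123}$. Otherwise (B) gives $c_{12}=c_{13}=w/2$. Equation (\ref{c})
for $T=234$ is $w^2-2w(c_{123}+w)=0$, so $c_{123}=-w/2$. The left side
of (\ref{b}) for $T=123$ is then $-w^2/4$, a contradiction.

\smallskip
{\it Case 4: $Q=\{12,13,23\}$.} By (\ref{a}) we have
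$p_{14}=p_{24}=p_{34}=0$, so $c_{124}=c_{134}=c_{234}=-w/2$. If $w=0$
then $x\in V_{123}$. Otherwise (B) gives $c_{12}=c_{13}=c_{23}=w/4$.
For $T=124$ we have $t=w/2$, and (\ref{c}) gives $p_{12}=w/4$. Since
$p_{12}=c_{123}+3w/4$, we get $c_{123}=-w/2$. The left side of
(\ref{b}) for $T=123$ is then $-w^2/8$, a contradiction.

\smallskip
{\it Case 5: $Q=\{14,24,34\}$.} By (A) we have $c_{123}=0$, and by
(\ref{a}) we have $p_{12}=p_{13}=p_{23}=0$. Equation (\ref{c}) for
$T=123$ gives $w=0$. Hence $c_{124}=p_{12}=0$. Now (\ref{b}) for
$T=124$ gives $c_{14}c_{24}=0$, a contradiction.

\smallskip
{\it Case 6: $Q=\{12,23,34\}$.} By (\ref{a}) we have
$p_{14}=p_{12}=p_{34}=0$. These equations give
$$w=-c_{124}-c_{134},\qquad c_{123}=c_{134}-c_{12},\qquad
c_{234}=c_{124}-c_{34}.$$
For $T=124$ we have $t=-c_{134}$ and $p_{24}=c_{234}-c_{134}$. So
(\ref{c}) becomes
$$c_{134}(2c_{124}-2c_{34}-c_{134})=0.$$
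If $c_{134}\neq0$, then $c_{134}=-2c_{34}$ by (B), and therefore
$c_{124}=0$. The reversal of the path $Q$ exchanges $124$ and $134$, so
we may assume that $c_{134}=0$. Then $c_{123}=-c_{12}$. The left side
of (\ref{b}) for $T=123$ is $-c_{12}^2$, a contradiction.

\smallskip
{\it Case 7: $Q=\{12,34\}$.} By (\ref{a}) we have $p_{12}=p_{34}=0$.
For $T=123$ we have $p_{13}=t+c_{134}$ and $p_{23}=t+c_{234}$. So
(\ref{c}) for $T=123$, and likewise for $T=124$, gives
\begin{equation}\label{d}
(c_{123}+w)^2=(c_{124}+w)^2=2c_{134}c_{234}.
\end{equation}
Suppose that $c_{134}c_{234}=0$. Then $c_{123}=c_{124}=-w$, and
$p_{12}=0$ gives $w=c_{12}$. Thus $c_{123}=-c_{12}$, which contradicts
(B). Hence $c_{134}c_{234}\neq0$, and by symmetry
$c_{123}c_{124}\neq0$. Now (B) gives
$$c_{123}=c_{124}=-2c_{12},\qquad c_{134}=c_{234}=-2c_{34}.$$
From $p_{12}=p_{34}=0$ we get $w=3c_{12}=3c_{34}$. Equation (\ref{d})
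becomes $c_{12}^2=8c_{12}^2$, a contradiction.
\end{proof}

\begin{remark}
The characteristic matters. In characteristic $7$ the class
$$h_{12}+h_{34}-2(h_{123}+h_{124}+h_{134}+h_{234})+3h_{1234}$$
satisfies (\ref{a}), (\ref{b}) and (\ref{c}). Its square vanishes on
every invariant divisor, so it is zero by Poincar\'e duality.
\end{remark}

\begin{theorem}\label{null}
Let $|E|\geq3$. A class $x\in H^2(X_E;\kk)$ satisfies $x^2=0$ if and
only if it lies in $V_T$ for some triple $T$ and the form
{\rm(\ref{form})} vanishes on it.
\end{theorem}

\begin{proof}
For $x\in V_T$ the equation $x^2=0$ is equivalent to the vanishing of
(\ref{form}), because $H^\ast(X_T;\kk)$ is a subring of
$H^\ast(X_E;\kk)$. It remains to show that $x^2=0$ implies $x\in V_T$
for some triple $T$. We use induction on $n=|E|$. The case $n=3$ is
trivial and the case $n=4$ is Proposition \ref{four}. Let $n\geq5$.

By Corollary \ref{minors} (i) the induction hypothesis applies to all
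restrictions and contractions of $x$. For restrictions it says:
\begin{itemize}
\item[$(\ast)$] if the union of some members of the support is not $E$,
then this union has at most three elements.
\end{itemize}
Suppose that $x$ lies in no $V_T$. By $(\ast)$ the union of the whole
support is $E$.

Again by $(\ast)$, we have $c_I=0$ for $4\leq|I|<n$. So for $l\in E$
the coefficient of $h_{E\setminus\{l\}}$ in $x/\{l\}$ is $c_E$. Since
$n-1\geq4$, the induction hypothesis gives $c_E=0$. Thus every member
of the support is a pair or a triple.

Let $f$ be a minimal member of the support. Then $x|_f=c_fh_f$ has
square zero. By Example \ref{hexagon} the set $f$ is not a triple, so
it is a pair. Corollary \ref{minors} (ii) gives $x/f=0$. Every set
which properly contains $E\setminus f$ has at least four elements.
Hence the coefficient of $h_{E\setminus f}$ in $x/f$ is $c_{E\setminus
f}$, and so $c_{E\setminus f}=0$.

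Let $K$ be any member of the support. If $K\cup f=E$, then
$|K|\leq3\leq|E\setminus f|$ forces $K=E\setminus f$, which we have
just excluded. So $|K\cup f|\leq3$ by $(\ast)$. Since the support
covers $E$, it has members $K$ and $K'$ for which $K\cup f$ and $K'\cup
f$ are distinct triples. Then $|K\cup K'\cup f|=4<n$, contrary to
$(\ast)$.
\end{proof}

\section{Wide triples}

We now show that the square-zero classes in a suitable subspace of
$H^2(X_E;\kk)$ determine how its triples overlap. For a subspace $V$
and a triple $T$ write $V(T)=V\cap V_T$.

\begin{definition}
The subspace $V$ is {\it admissible} if for every triple $T$ the space
$V(T)$ is spanned by some of the classes $h_I$ with $I\subset T$, and
$h_T\in V(T)$ whenever $\dim V(T)\geq3$. A triple with $\dim
V(T)\geq3$ is {\it wide}. A pair $e$ is a {\it pair of $V$} if $h_e\in
V$ and $e$ is contained in a wide triple.
\end{definition}

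A wide triple $T$ contains exactly $\dim V(T)-1$ pairs of $V$. For
distinct triples $T_1$ and $T_2$ we have
\begin{equation}\label{meet}
V(T_1)\cap V(T_2)=V\cap V_{T_1\cap T_2}.
\end{equation}
This space is $\kk h_e$ if $e=T_1\cap T_2$ is a pair with $h_e\in V$,
and it is zero otherwise.

\begin{theorem}\label{incidence}
Let $V\subset H^2(X_E;\kk)$ and $V'\subset H^2(X_{E'};\kk)$ be
admissible. Let $\theta:V\rightarrow V'$ be a linear isomorphism such
that $\theta(x)^2=0$ if and only if $x^2=0$.
\begin{itemize}
\item[(i)] There is a bijection $\tau$ from the wide triples of $V$ to
those of $V'$ with $\theta(V(T))=V'(\tau T)$.
\item[(ii)] There is a bijection $e\mapsto e'$ from the pairs of $V$ to
those of $V'$ such that, for every wide triple $T$, we have $e\subset
T$ if and only if $e'\subset\tau T$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $T$ be wide and let $e,f\subset T$ be two pairs of $V$. Put
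$W_{ef}=\mathrm{span}\{h_e,h_f,h_T\}$ and $u=h_e+h_f-h_T$. By Example
\ref{hexagon} the square of $ah_e+bh_f+cu$ has degree $2ab-c^2$ on
$X_T$. So the classes
$$x(s)=h_e+2s^2h_f+2su,\qquad s\in\kk,$$
have square zero. Any three of them span $W_{ef}$, by the Vandermonde
determinant.

By Theorem \ref{null} each $\theta(x(s))$ lies in one of the finitely
many spaces $V'(T')$. Since $\kk$ is infinite, three of them lie in the
same one. Hence $\theta(W_{ef})\subset V'(T')$ for some triple $T'$,
which must be wide.

If $T$ contains only two pairs of $V$, then $V(T)=W_{ef}$. If it
contains a third pair $g$, then $V(T)=W_{ef}+W_{eg}$, and the two
summands meet in a plane. By (\ref{meet}) the triples $T'$ obtained
from them coincide. In both cases $\theta(V(T))\subset V'(\tau T)$ for
a wide triple $\tau T$, which is unique by (\ref{meet}).

The same argument applied to $\theta^{-1}$ gives a map $\tau'$ in the
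opposite direction. Then $V(T)\subset V(\tau'\tau T)$, so $\tau'\tau
T=T$ by (\ref{meet}). Likewise $\tau\tau'$ is the identity. Thus $\tau$
is a bijection and the inclusions are equalities.

(ii) Call a pair of $V$ {\it shared} if it lies in at least two wide
triples. By (\ref{meet}) the lines $\kk h_e$ of shared pairs are
exactly the nonzero intersections $V(T_1)\cap V(T_2)$ of distinct wide
triples. By (i) there is therefore a bijection $e\mapsto e'$ of shared
pairs with $\theta(\kk h_e)=\kk h_{e'}$. It has the required property,
since $e\subset T$ is equivalent to $h_e\in V(T)$.

Each remaining pair lies in exactly one wide triple. The triples $T$
and $\tau T$ contain equally many pairs, because $\dim V(T)=\dim
V'(\tau T)$. They also contain equally many shared pairs. So for each
$T$ we can match the remaining pairs in $T$ with the remaining pairs in
$\tau T$.
\end{proof}

\section{The graph invariant $H^\ast(X_\Gamma)$}

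For a building set $B$ let $\Gamma(B)$ be the graph whose edges are the
pairs that belong to $B$. By the union axiom, $B$ contains every tube
of $\Gamma(B)$. By Proposition \ref{basis} the space $V=H^2(X_B;\kk)$
is admissible. Its wide triples are the three-element tubes of
$\Gamma(B)$. Its pairs are the edges of $\Gamma(B)^\circ$, where
$\Gamma^\circ$ denotes the union of the components of $\Gamma$ with at
least three vertices.

\begin{example}
Let $\Gamma$ be the path with edges $12,23,34$. By Theorem \ref{null}
the square-zero classes form two conics in the projectivization of
$H^2(X_\Gamma;\kk)$, and these meet in the point $[h_{23}]$. The star
$K_{1,3}$ gives three conics, any two of which meet in one point. The
triangle $K_3$, which has the same line graph as the star, gives a
single quadric surface.
\end{example}

Whitney's theorem \cite{W} states that two connected graphs with at
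least one edge and with isomorphic line graphs are isomorphic, unless
one is $K_3$ and the other is $K_{1,3}$.

\begin{proposition}\label{core}
Let $B$ and $B'$ be building sets. Suppose that some linear isomorphism
$H^2(X_B;\kk)\rightarrow H^2(X_{B'};\kk)$ maps the square-zero classes
onto the square-zero classes. Then
$\Gamma(B)^\circ\cong\Gamma(B')^\circ$.
\end{proposition}

\begin{proof}
Two distinct edges have a common vertex if and only if they lie in a
common three-element tube. So the bijection in Theorem \ref{incidence}
(ii) is an isomorphism between the line graphs of $\Gamma(B)^\circ$ and
$\Gamma(B')^\circ$. It matches their components. It cannot match $K_3$
with $K_{1,3}$, since the three edges of $K_3$ lie in one triple and
those of $K_{1,3}$ do not. By Whitney's theorem matched components are
isomorphic.
\end{proof}

\begin{theorem}\label{main}
For graphs $\Gamma$ and $\Gamma'$ without isolated vertices the
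following are equivalent.
\begin{itemize}
\item[(a)] The graphs $\Gamma$ and $\Gamma'$ are isomorphic.
\item[(b)] The varieties $X_\Gamma$ and $X_{\Gamma'}$ are isomorphic.
\item[(c)] The manifolds $X_\Gamma$ and $X_{\Gamma'}$ are diffeomorphic.
\item[(d)] $H^\ast(X_\Gamma;\Z)\cong H^\ast(X_{\Gamma'};\Z)$ as graded
rings.
\item[(e)] $H^\ast(X_\Gamma;\kk)\cong H^\ast(X_{\Gamma'};\kk)$ as graded
$\kk$-algebras.
\item[(f)] Some linear isomorphism $H^2(X_\Gamma;\kk)\rightarrow
H^2(X_{\Gamma'};\kk)$ maps the square-zero classes onto the square-zero
classes.
\end{itemize}
\end{theorem}

\begin{proof}
Each condition clearly implies the next one. Assume (f). Proposition
\ref{core} gives $\Gamma^\circ\cong(\Gamma')^\circ$. The other
components are single edges, and by (\ref{betti}) each of them adds one
to $b_2$. The second Betti numbers agree, so the two graphs have
equally many such components. This proves (a).
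\end{proof}

Isolated vertices do not change $X_\Gamma$, so we obtain the following.

\begin{corollary}
The toric manifolds of graph-associahedra form a cohomologically rigid
family.
\end{corollary}

With integral coefficients only one of the two building sets has to be
graphical.

\begin{theorem}\label{building}
Let $\Gamma$ be a graph and let $B$ be any building set. If
$H^\ast(X_B;\Z)\cong H^\ast(X_\Gamma;\Z)$ as graded rings, then $B$ is
isomorphic to $B(\Gamma)$ up to isolated elements. In particular
$X_B\cong X_\Gamma$ as varieties.
\end{theorem}

\begin{proof}
Take $\kk=\mathbb{Q}$. By Proposition \ref{core} we have
$\Gamma(B)^\circ\cong\Gamma^\circ$. Let $R_B\subset
H^2(X_B;\mathbb{Q})$ be the sum of the spaces $V(T)$ over all wide
triples. Let $L_B\subset H^2(X_B;\Z)$ be the subgroup generated by the
integral classes in $R_B$ and the integral square-zero classes. By
Theorem \ref{incidence} (i) the ring isomorphism maps $R_B$ onto
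$R_{B(\Gamma)}$. Hence it maps $L_B$ onto $L_{B(\Gamma)}$.

Call a triple $T\in B$ {\it thin} if it contains exactly one edge $e$
of $\Gamma(B)$. For a thin triple the square of $ah_e+bh_T$ has degree
$b(2a+b)$ on $X_T$. So the integral square-zero classes in $V(T)$ are
the multiples of $h_e$ and of $h_e-2h_T$. If $T$ is neither wide nor
thin, then $V(T)$ is zero, $\mathbb{Q}h_e$ or $\mathbb{Q}h_T$, and
$h_T^2\neq0$. By Theorem \ref{null} the group $L_B$ therefore has the
basis
$$\{h_e\mid e\mbox{ an edge of }\Gamma(B)\}\ \cup\
\{h_T\mid T\mbox{ wide}\}\ \cup\ \{2h_T\mid T\mbox{ thin}\}.$$
By Proposition \ref{basis} the quotient $H^2(X_B;\Z)/L_B$ is torsion
free exactly when $B$ has no thin triple. The building set $B(\Gamma)$
has none, so $B$ has none.

It follows that $\mathrm{rank}\,L_B-\dim R_B$ is the number of
components of $\Gamma(B)$ which are single edges. The same holds for
$\Gamma$. Thus $\Gamma(B)\cong\Gamma$ up to isolated vertices. Finally,
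$B$ contains all tubes of $\Gamma(B)$, and by (\ref{betti}) the
equality $b_2(X_B)=b_2(X_\Gamma)$ shows that it contains nothing else.
\end{proof}

\begin{remark}
Integral coefficients are needed in Theorem \ref{building}. The
building set $\{1,2,3,12,123\}$ gives the plane blown up at one point.
Its rational cohomology ring is isomorphic to that of
$\mathbb{P}^1\times\mathbb{P}^1$, which is the manifold of two disjoint
edges. If no component of $\Gamma$ is a single edge, then coefficients
in $\kk$ suffice. Indeed, Proposition \ref{core} and (\ref{betti}) then
show that the tubes of $\Gamma(B)^\circ$ account for all members of $B$
with at least two elements.
\end{remark}

\section{Graph cubeahedra}

A graph $\Gamma$ on $[n]=\{1,\ldots,n\}$ also defines the {\it graph
cubeahedron} of Devadoss, Heath and Vipismakul \cite{DHV}. It is a
Delzant polytope with the following normal fan in $\mathbb{R}^n$, see
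\cite{Su}. The rays are spanned by $e_I=\sum_{i\in I}e_i$ for the tubes
$I$ and by $-e_i$ for $i\in[n]$. A set of rays spans a cone if and only
if
\begin{itemize}
\item[(C1)] any two of its tubes are nested, or are disjoint and joined
by no edge,
\item[(C2)] whenever it contains $-e_i$, none of its tubes contains $i$.
\end{itemize}
Let $Y_\Gamma$ be the toric manifold of this fan. It has complex
dimension $n$, and $b_2(Y_\Gamma)$ is the number of tubes of $\Gamma$.

\begin{theorem}\label{cube}
If $H^\ast(Y_\Gamma;\kk)\cong H^\ast(Y_{\Gamma'};\kk)$ as graded
$\kk$-algebras, then $\Gamma\cong\Gamma'$.
\end{theorem}

\begin{proof}
The top degree of the ring determines $n$, and we may assume that
$n\geq2$. Put $E=\{0\}\cup[n]$ and identify
$\mathbb{R}^E/\mathbb{R}(1,\ldots,1)$ with $\mathbb{R}^n$ by setting
$f_0=0$.

A vector $f$ is a nonnegative combination of the vectors $-e_i$ with
$f_i<0$ and the vectors $e_I$, where $I$ runs over the components of
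the subgraphs induced on $\{i\mid f_i>t\}$ for $t>0$. These rays
satisfy (C1) and (C2), and they depend only on the relative order of
$f_0,f_1,\ldots,f_n$. So the braid fan refines the fan of $Y_\Gamma$,
and $H^\ast(Y_\Gamma;\kk)$ is a subring of $H^\ast(X_E;\kk)$.

For a tube $J$ consider the function $f\mapsto\max(0,\min_{j\in
J}f_j)$. We claim that it is linear on each cone of the fan of
$Y_\Gamma$. Let $f=\sum t_Ie_I-\sum s_ie_i$ lie in a given cone. Among
the tubes of this cone which do not contain $J$, the maximal ones are
disjoint and pairwise nonadjacent. Since $J$ is connected, they do not
cover $J$. So some $j\in J$ lies only in tubes that contain $J$.
Together with (C2) this shows that the value of the function is
$\sum_{I\supset J}t_I$, which proves the claim.

By inclusion and exclusion the class of this function is
$$g_J=\sum_{\emptyset\neq I\subset J}(-1)^{|I|-1}h_{\{0\}\cup I}.$$
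The classes $g_J$ are triangular with respect to the basis $(h_I)$, and
their number is $b_2(Y_\Gamma)$. So they form a basis of
$V=H^2(Y_\Gamma;\kk)$.

In a nonzero combination of the $g_J$, a maximal tube $J$ which occurs
contributes $\{0\}\cup J$ to the support. Hence $V(T)=0$ if $0\notin
T$. For $T=\{0,i,j\}$ the space $V(T)$ is spanned by $h_{0i}$ and
$h_{0j}$, together with $h_{0ij}$ when $ij$ is an edge. Thus $V$ is
admissible. Its wide triples correspond to the edges of $\Gamma$, and
its pairs $\{0,i\}$ correspond to the vertices which are not isolated.

Theorem \ref{incidence} now gives an isomorphism between $\Gamma$ and
$\Gamma'$ after the isolated vertices are removed. Both graphs have $n$
vertices, so they are isomorphic.
\end{proof}

\section{Conclusion}

Three neighboring questions are not settled by these arguments.

\begin{problem}
Does the integral cohomology ring of $X_B$ determine an arbitrary
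building set $B$ up to isolated elements? Theorem \ref{building} covers
the case in which one of the two building sets is graphical. Members of
$B$ with more than three elements are invisible to square-zero classes,
so a further invariant is needed.
\end{problem}

\begin{problem}
Let $Y$ be an arbitrary toric manifold with $H^\ast(Y;\Z)\cong
H^\ast(X_\Gamma;\Z)$. Is $Y$ diffeomorphic to $X_\Gamma$?
\end{problem}

\begin{problem}
Does the mod $2$ cohomology ring of the real locus of $X_\Gamma$
determine $\Gamma$ up to isolated vertices? In characteristic two the
square-zero classes form a linear subspace, so the conics used in
section 5 are not available.
\end{problem}

\end{document}
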